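# A short proof of the DSR-graph criterion for delay stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Mincheva, Pantea and Craciun proved that three conditions on the cycles of the directed species-reaction (DSR) graph make every positive equilibrium of a reaction network stable, for all rate constants and all delays. We give a self-contained proof of about one page. The cycle conditions imply that, for any nonzero nonnegative weighting of the species, some species of positive weight dominates every reaction that consumes it. Taking the weights from a left eigenvector, the theorem follows from the triangle inequality.

## 1. Previous work and what is new

The result we reprove is the main theorem of Yu, Mincheva, Pantea and Craciun [1, Theorem 5.4]. Their proof, the only one I know of, has four parts.

1. An algebraic criterion from [2] reduces delay stability to nonsingularity of the Jacobian and sign conditions on all principal minors of a modified Jacobian. This criterion follows Hofbauer and So [3], and rests on a theorem of Fiedler and Pták on M-matrices together with Gershgorin's theorem.
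2. A modified reaction network is constructed whose Jacobian is the modified Jacobian.
3. The cycle conditions are transferred to the modified network along a graph homomorphism. This takes three lemmas and three propositions.
4. The theorem of Craciun and Feinberg [4] and Banaji and Craciun [5], which relates cycles to signs in determinant expansions, is applied to both networks.

**What is new.** We replace these four parts by one combinatorial lemma about the original network (Lemma 2) and one estimate. The lemma has three short steps, one for each cycle condition. The proof, in Sections 3 and 4, uses no modified network, principal minors, determinant expansions, M-matrices or injectivity theorems. Its only outside facts are that a singular matrix has a left null vector, and that a finite digraph has a strongly connected component that no arrow leaves.

Section 5 recovers the variants of the theorem stated in [1], for general kinetics and for a weaker outflow hypothesis. It also shows that the equality required of cycles can be relaxed to an inequality, and that the delays may be distributed.

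**Credit for ideas.** The final estimate is Gershgorin's argument, applied to delay equations as in [2, 3]. Shinar and Feinberg [6] used the strategy of turning a hypothetical counterexample into a digraph and contradicting a system of inequalities on one strong component. Their spectral conclusions concern real eigenvalues of systems without delay. Choosing one consuming reaction for each species is related to child selections [7]. The distinction between a bare cycle and a branching one also appears in the classification of autocatalytic cores [8]. No result of these papers is used below.

## 2. The theorem

A *reaction network* on the species $1,\dots,n$ (also written $X_1,\dots,X_n$) is a finite set of reactions $y_r\to y'_r$ with $y_r,y'_r\in\mathbb R^n_{\ge0}$. Species $i$ is a *reactant* of $r$ if $y_{ri}>0$, and a *product* if $y'_{ri}>0$. A reaction is *reversible* if its reverse is also in the network. It is *bispecies* if it has exactly two reactant species. The hypotheses on the network are:

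- **(N1)** Every species $j$ has an outflow reaction $cX_j\to0$, for some $c>0$.
- **(N2)** No species is both a reactant and a product of the same reaction.
- **(N3)** Every reaction has at most two reactant species.
- **(N4)** Every bispecies reaction is irreversible.

**Dynamics.** Given rate constants $\kappa_r>0$ and delays $\tau_r\ge0$, the delay mass-action system is

$$
\dot x(t)=\sum_r\Big(v_r\big(x(t-\tau_r)\big)\,y'_r-v_r\big(x(t)\big)\,y_r\Big),
\qquad v_r(x)=\kappa_rx^{y_r}=\kappa_r\prod_i x_i^{y_{ri}}.
$$

At a positive equilibrium $x^*$, put $a_{rj}=\partial_jv_r(x^*)$. Then

$$
a_{rj}>0\ \text{ if $j$ is a reactant of $r$},\qquad a_{rj}=0\ \text{ otherwise}. \tag{1}
$$

The *characteristic roots* are the solutions $\lambda\in\mathbb C$ of $\det(J_\lambda-\lambda I)=0$, where

$$
(J_\lambda)_{ij}=\sum_r a_{rj}\big(e^{-\lambda\tau_r}y'_{ri}-y_{ri}\big). \tag{2}
$$

The network is *delay stable* if all characteristic roots have negative real part, for all rate constants, all delays and all positive equilibria. As in [1], local asymptotic stability of the equilibria then follows from the standard principle of linearized stability [9].

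**The DSR graph.** Assume (N2). The graph $D$ has an *S-node* for each species. It has an *R-node* for each irreversible reaction and for each reversible pair, omitting the flows $0\to cX_j$ and $cX_j\to0$. Put

$$s_{ri}=y_{ri}+y'_{ri}.$$

This is the stoichiometric coefficient of $i$ in $r$. It is the same for a reaction and its reverse, so we also write $s_{R,i}$ when $R$ is the R-node of $r$.

Whenever $s_{R,i}>0$, an edge with label $s_{R,i}$ joins $R$ and $i$. If $R$ is irreversible and $i$ is a product, the edge is one-way, from $R$ to $i$. All other edges may be traversed in either direction.

- A *cycle* is a simple closed walk that repeats no edge and respects the one-way edges.
- A *bispecies production edge* is an edge from a bispecies reaction to one of its products.
- An *s-cycle* is a cycle on which the product of the labels of the S-to-R steps equals the product of the labels of the R-to-S steps.
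- Two cycles have an *S-to-R intersection* if they share an edge, they traverse their shared edges in the same direction, and each component of their intersection is a path between an S-node and an R-node.

**Theorem 1** ([1, Theorem 5.4]). *Suppose that a network satisfies (N1)–(N4), and that in its DSR graph*

- **(a)** *no cycle contains a bispecies production edge;*
- **(b)** *every cycle is an s-cycle;*
- **(c)** *no two cycles have an S-to-R intersection.*

*Then the network is delay stable.*

## 3. A dominant species exists

**Lemma 2.** *Assume (N2)–(N4) and (a)–(c). For every nonzero $p\in\mathbb R^n_{\ge0}$ there is a species $j$ with $p_j>0$ such that*

$$
\sum_{i\ne j}s_{ri}\,p_i\le s_{rj}\,p_j
\qquad\text{for every reaction $r$ with reactant $j$.} \tag{3}
$$

*Proof.* Suppose not. For each $j$ with $p_j>0$, choose a reaction with reactant $j$ that violates (3). This reaction involves a second species, so it has an R-node $R(j)$, and

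$$
s_{R(j),j}\,p_j<\sum_{i\ne j}s_{R(j),i}\,p_i. \tag{4}
$$

Draw an arrow $j\to R(j)$, and an arrow $R(j)\to i$ for each nonzero term on the right of (4). The arrows run along edges of $D$ in permitted directions. They form a digraph in which every node has an outgoing arrow. Let $H$ be a strongly connected component of this digraph that no arrow leaves. Then $H$ contains a directed cycle $C$.

**Step 1: each R-node of $H$ equals $R(j)$ for only one $j$.** Suppose that $R=R(j)=R(k)$ lies in $H$, with $j\neq k$. Adding the inequalities (4) for $j$ and $k$ gives

$$0<2\sum_{i\ne j,k}s_{R,i}\,p_i,$$

so there is an arrow $R\to i$ to a third species. By (N3) and (N4), a reversible reaction has at most one species on each side. Hence $R$ is irreversible, and by (N3) its reactants are exactly $j$ and $k$. So $R\to i$ is a bispecies production edge. A simple path in $H$ from $i$ back to $R$ cannot use this one-way edge, and therefore completes it to a cycle of $D$. This contradicts (a).

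It follows that, in $H$, *exactly one arrow enters each R-node*. By construction, *exactly one arrow leaves each S-node*. Also, $H$ has no pair of opposite arrows $j\to R\to j$, since these would require $R=R(j)=R(k)$ for some $k\ne j$. Thus every directed cycle of $H$ is a cycle of $D$.

**Step 2: every arrow that starts on $C$ belongs to $C$.** Suppose some other arrow starts on $C$. It starts at an R-node $R$, because only one arrow leaves each S-node. Follow it, and then follow a shortest path in $H$ back to $C$ (possibly of length zero). The resulting route $P$ uses no arrow of $C$ and has no interior node on $C$. It ends at an S-node $i$, because the only arrow entering an R-node of $C$ belongs to $C$.

Let $Q$ be the part of $C$ that runs from $i$ to $R$. Then $P$ followed by $Q$ is a cycle whose intersection with $C$ is exactly $Q$. This is an S-to-R intersection, contradicting (c).

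**Step 3: multiply around $C$.** Write $C$ as

$$j_1\to R_1\to j_2\to\cdots\to j_m\to R_m\to j_{m+1}=j_1,\qquad R_\ell=R(j_\ell).$$

By Step 2, the sum in (4) for $j_\ell$ has only one nonzero term, so

$$0<s_{R_\ell,j_\ell}\,p_{j_\ell}<s_{R_\ell,j_{\ell+1}}\,p_{j_{\ell+1}}\qquad(\ell=1,\dots,m).$$

Multiplying these inequalities and cancelling $p_{j_1}\cdots p_{j_m}$ gives

$$
\prod_{\ell=1}^m s_{R_\ell,j_\ell}<\prod_{\ell=1}^m s_{R_\ell,j_{\ell+1}}. \tag{5}
$$

So $C$ is not an s-cycle, contradicting (b). ∎

## 4. Proof of Theorem 1

Suppose that $\lambda$ is a characteristic root with $\operatorname{Re}\lambda\ge0$. Choose a nonzero $u\in\mathbb C^n$ with $u^{\mathsf T}J_\lambda=\lambda u^{\mathsf T}$. Put $p_i=|u_i|$, and take $j$ from Lemma 2.

By (1), only reactions with reactant $j$ contribute to column $j$ of $J_\lambda$. All sums over $r$ in this section run over those reactions. They have $y'_{rj}=0$ by (N2). Since $|e^{-\lambda\tau_r}|\le1$, formula (2) gives

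$$
(J_\lambda)_{jj}=-d,\quad\text{where } d=\sum_r a_{rj}s_{rj}\ge0,
\qquad\text{and}\qquad
|(J_\lambda)_{ij}|\le\sum_r a_{rj}s_{ri}.
$$

The $j$th coordinate of the eigenvector equation is $(\lambda+d)u_j=\sum_{i\ne j}u_i(J_\lambda)_{ij}$. By the triangle inequality and (3),

$$
|\lambda+d|\,p_j\ \le\ \sum_r a_{rj}\sum_{i\ne j}s_{ri}\,p_i\ \le\ \sum_r a_{rj}s_{rj}\,p_j\ =\ d\,p_j. \tag{6}
$$

The second inequality is strict: the outflow of $j$, which exists by (N1), contributes zero to its left side and a positive amount to its right side. Thus $|\lambda+d|<d$. But $|\lambda+d|\ge\operatorname{Re}\lambda+d\ge d$, a contradiction. ∎

## 5. Variants

The proof of Theorem 1 is complete. This section treats the further claims about it made in [1], and some extensions.

### 5.1. General kinetics

The proof used mass action only through (1). So Theorem 1 holds for all $C^1$ rates $v_r$ that depend only on their reactants and have positive partial derivatives with respect to them.

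This is the extension stated in the introduction of [1]. There the derivatives with respect to non-reactants are only said to be nonnegative, but the usual convention that they vanish is needed. For example, give the network $X_1\rightleftharpoons0\rightleftharpoons X_2$ the dynamics

$$\dot x_1=1-x_1x_2^2,\qquad \dot x_2=1-x_1^2x_2.$$

Its DSR graph has no edges, yet the Jacobian at the equilibrium $(1,1)$ has the eigenvalue $1$.

### 5.2. Distributed delays

The proof used the delays only through the bound $|e^{-\lambda\tau_r}|\le1$. Suppose instead that product $i$ of reaction $r$ is released according to a compactly supported probability measure $\mu_{ri}$ on $[0,\infty)$. Then $e^{-\lambda\tau_r}$ in (2) becomes $\int e^{-\lambda t}\,d\mu_{ri}(t)$. This also has modulus at most $1$ when $\operatorname{Re}\lambda\ge0$, so Theorem 1 holds with the same proof.

### 5.3. An inequality in place of (b)

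Condition (b) served only to exclude (5). It can therefore be replaced throughout by the following.

- **(b′)** On every cycle, in each permitted direction, the product of the R-to-S labels is at most the product of the S-to-R labels.

In the language of [6], no cycle is stoichiometrically expansive. For example, the network $2X_1\to X_2\to X_1$, with all inflows and outflows, satisfies (N1)–(N4), (a), (b′) and (c). It is therefore delay stable, although its only cycle is not an s-cycle.

### 5.4. Fewer outflows

Remarks 5.1 and 5.5 of [1] state that (N1) can be weakened to the following condition.

- **(N1′)** There is a set $B$ of $n$ reactions with
$$c_B:=\det(y_r)_{r\in B}\,\det(y_r-y'_r)_{r\in B}>0.$$

We prove this, together with a converse.

**Proposition 3.** *Assume (N2)–(N4), (a)–(c) and mass-action kinetics. At any positive equilibrium, and for any delays, every nonzero characteristic root has negative real part. Zero is a characteristic root if and only if (N1′) fails.*

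*Proof.* Inequality (6) does not need (N1). It gives $|\lambda+d|\le d$, that is, $|\lambda|^2+2d\operatorname{Re}\lambda\le0$. Since $\operatorname{Re}\lambda\ge0$ there, this forces $\lambda=0$ and proves the first claim.

This argument applies to the matrix (2) at any positive point $x$, whether or not it is an equilibrium. Fix $x$ and put $F(\kappa)=\det(-J_0)$. Taking all delays to be zero shows that $J_0$ has no positive real eigenvalue. Hence the monic polynomial $\det(tI-J_0)$ is positive for all $t>0$. Letting $t\to0$ gives $F(\kappa)\ge0$ for all $\kappa>0$.

We have

$$-J_0=\sum_r\kappa_rx^{y_r}(y_r-y'_r)\,y_r^{\mathsf T}\operatorname{diag}(x)^{-1}.$$

As in [10], the Cauchy–Binet formula gives

$$F(\kappa)=\frac1{x_1\cdots x_n}\sum_{|B|=n}c_B\prod_{r\in B}\kappa_rx^{y_r}.$$

If (N1′) fails, then $F(\kappa)\le0$. So $F(\kappa)=0$, and zero is a root.

If (N1′) holds, then $F$ is a nonzero polynomial that is affine in each $\kappa_r$ separately. A nonnegative affine function on $(0,\infty)$ that has a zero vanishes identically. So if $F$ vanished at one positive $\kappa$, then by changing one coordinate at a time it would vanish at every positive $\kappa$. This is impossible for a nonzero polynomial. Thus $F(\kappa)>0$, and zero is not a root. ∎
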